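# SHARP UNIVERSAL BOUNDS ON THE COST OF DYNAMICAL INVESTMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rebalancing a portfolio earns a growth premium, and a proportional transaction cost $\gamma$ removes a fraction of it. We determine how large this fraction can be over all return distributions and all numbers of securities. For stochastically equivalent stocks with returns independent in time, we find the worst case exactly for all $\gamma$ below an absolute constant. It is given by an explicit formula and behaves as $(3\gamma/2)^{2/3}$. For returns with arbitrary memory and a constant Kelly portfolio, a simple rule loses at most $3(\gamma/2)^{2/3}+2\gamma$, and the leading constant is optimal. For independent de-meaned returns, a fixed lag that depends only on $\gamma$ and on the Kelly rate loses at most $4\gamma^{2/3}$.

## 1. Introduction

An investor who repeatedly restores the Kelly proportions of her portfolio [1,2] earns more than the weighted average of the growth rates of her securities. The difference $\Gamma$ is the excess growth rate, or rebalancing premium [3,4,5]. Since it is earned by trading, it is natural to ask how much of it survives transaction costs.

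Serva [6] studied this question for $N$ independent, equally distributed stocks which are rebalanced at a fixed lag. A Taylor expansion, self-consistent for $\gamma N<1$, gave him an optimal lag proportional to $(\gamma N)^{2/3}$ and a loss proportional to $\gamma^{2/3}$. Periodic rebalancing was examined further in [7,8]. Ekren, Liu and Muhle-Karbe [9] derived the optimal frequency rigorously for multidimensional diffusions as $\gamma\to0$.

For unrestricted strategies, the problem with two Brownian assets was solved by Taksar, Klass and Assaf [10]. Small-cost expansions are known for one risky asset [11,12] and, through an auxiliary control problem, for several [13]. Bouchard and Muhle-Karbe [14] gave non-asymptotic bounds for continuous price processes. The constants or remainders in these results depend on the model. We know of no sharp bound that is uniform in the distribution and in $N$.

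In this paper we prove such bounds. Let $\lambda_0$ be the Kelly rate and $\lambda_\gamma$ the best rate with costs. Our main result concerns Serva's de-meaned equivalent stocks, which we also allow to depend on each other. For all $\gamma$ below an absolute constant,

$$
\inf_{N,\ \text{distribution}}\frac{\lambda_\gamma}{\lambda_0}=\rho(\gamma)\equiv\max_{\Delta>0}\frac2\Delta\tanh\frac{\Delta-K}{2},\qquad K=\log\frac{1+\gamma}{1-\gamma}. \tag{1.1}
$$

The value $\rho$ is that of the symmetric Brownian case of [10]. What is new is that no distribution and no number of stocks is worse. This extremal property fails for returns with memory: the worst loss is then larger by the factor $3^{1/3}$ at leading order.

Section 2 recalls Kelly theory and fixes the notation. Section 3 gives two strategies with universal guarantees, one with a fixed lag and one with a lag determined by prices. Section 4 presents two markets which limit every strategy. Section 5 proves (1.1), and Section 6 collects some remarks.

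## 2. Kelly growth and the rebalancing premium

At step $t$ the price of security $i$ is multiplied by $u_{i,t}>0$, where $E|\log u_{i,t}|<\infty$. One security may be risk-less. Borrowing and short sales are excluded.

A probability vector $b$ is a Kelly portfolio if the relative returns $m_{i,t}=u_{i,t}/(b\cdot u_t)$ satisfy $E[m_{i,t}\mid\text{past}]\le1$, with equality when $b_i>0$. Such a $b$ exists whenever the vectors $u_t$ are independent and identically distributed (i.i.d.) [15]. For returns with memory we assume that the same $b$ works at all times. Our strategies never buy a security with $b_i=0$, so we discard those securities.

Write $\langle v\rangle=\sum_ib_iv_i$ and $\psi(z)=z-1-\log z$. Operations on vectors are componentwise. Since $\langle m_t\rangle=1$, the premium earned in one step is

$$
f_t\equiv\log(b\cdot u_t)-\langle\log u_t\rangle=\langle\psi(m_t)\rangle\ge0 .
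$$

For i.i.d. returns put

$$
\lambda_0=E\log(b\cdot u),\qquad \Gamma_i=E\psi(m_i)=\lambda_0-E\log u_i,\qquad \Gamma=Ef=\sum_ib_i\Gamma_i .
$$

We assume $\Gamma>0$. If the returns are *de-meaned*, meaning $E\log u_i=0$ for all $i$, then $\Gamma_i=\Gamma=\lambda_0$.

Suppose that the investor holds the fractions $b_ix_i$, with $\langle x\rangle=1$. Her capital is then multiplied by $(b\cdot u)\langle xm\rangle$. The second factor has conditional mean one, so her expected logarithmic return falls short of Kelly's by

$$
E\,\psi(\langle xm\rangle). \tag{2.1}
$$

We call this the displacement loss.

Two inequalities will be used repeatedly. The first is Pinsker's inequality [15], which for $x>0$ with $\langle x\rangle=1$ reads

$$
\langle|x-1|\rangle^2\le2\langle\psi(x)\rangle . \tag{2.2}
$$

The second is the scalar estimate behind one of its standard proofs,

$$
(z-1)^2\le\tfrac23(1+2z)\psi(z). \tag{2.3}
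$$

The difference of the two sides of (2.3) vanishes with its derivative at $z=1$, and its second derivative is $\frac23(1-1/z)^2$.

## 3. Transaction costs and universal lags

Let $h_i$ be the money held in security $i$, and let $W=\sum_ih_i$. As in Section 5 of [6], each purchase and each sale costs a fraction $\gamma\in(0,1)$ of its value. Thus a trade $h\to h'\ge0$ is admissible if

$$
\sum_ih_i'+\gamma\sum_i|h_i'-h_i|\le\sum_ih_i . \tag{3.1}
$$

Selling one unit of money in a security buys $\kappa=(1-\gamma)/(1+\gamma)=e^{-K}$ units of another. Two consecutive admissible trades form an admissible trade.

The rate of a strategy is $\liminf_T T^{-1}E\log W_T$, and $\lambda_\gamma$ is its supremum over non-anticipating strategies. A strategy may use random numbers independent of the market. We take $W_0=1$. The initial composition does not affect $\lambda_\gamma$.

We need two consequences of (3.1).

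**(a)** If $p_i>0$ and $\max p/\min p\le e^K$, then $p\cdot(h'-h)\le0$ for every admissible trade. To see this, rescale $p$ into $[1-\gamma,1+\gamma]^N$ and apply (3.1). This is the usual shadow price argument [16,12].

**(b)** Changing the fractions from $\pi$ to $\pi'$ reduces $\log W$ by at most $\frac\gamma{1-\gamma}|\pi'-\pi|_1$. Indeed, the capital is multiplied by the number $w$ solving $1-w=\gamma|w\pi'-\pi|_1$. The right side is at most $\gamma w|\pi'-\pi|_1+\gamma(1-w)$, and $-\log w\le1/w-1$.

### 3.1. A fixed lag

Let the returns be i.i.d., and let $\lambda_\gamma(\tau)$ be the rate obtained by restoring $b$ every $\tau$ steps. The following inequality replaces the Taylor expansion of [6].

**Lemma 1.** *If $x,m>0$, $\langle x\rangle=\langle m\rangle=1$ and $z=\langle xm\rangle$, then*

$$
\psi(z)\le4\langle\psi(x)\psi(m)\rangle+\tfrac43\langle\psi(x)\rangle\langle\psi(m)\rangle .
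$$

*Proof.* We have $z-1=\langle(x-1)(m-1)\rangle$. By (2.3) and Cauchy–Schwarz,

$$
(z-1)^2\le\tfrac49(5+4z)\langle\psi(x)\psi(m)\rangle .
$$

The function $D(z)=9(z-1)^2/(5+4z)-\psi(z)$ satisfies $D(1)=0$ and $D(1/8)>0$. Its derivative is

$$
D'(z)=\frac{(1-z)(25-86z-20z^2)}{z(5+4z)^2}.
$$

On $[1/8,\infty)$ it therefore increases, decreases to zero at $z=1$, and increases again. So $D\ge0$ there, which proves the lemma for $z\ge1/8$.

Now let $z<1/8$. Jensen's inequality gives $-\log z\le\langle\psi(x)\rangle+\langle\psi(m)\rangle$. By symmetry we may assume $\langle\psi(m)\rangle\ge\frac32\log2$. The tangent to $\psi$ at $2$ gives $m\le2\psi(m)+2\log2$. Applying Jensen's inequality with the weights $b_im_i$, we obtain

$$
\psi(z)\le\langle m\psi(x)\rangle\le2\langle\psi(x)\psi(m)\rangle+2\log2\,\langle\psi(x)\rangle .
$$

Since $2\log2\le\frac43\langle\psi(m)\rangle$, the lemma follows. ∎

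After $t$ steps without trading, the fractions are $b_ix_{i,t}$, where $x_t=M_t/\langle M_t\rangle$ and $M_t=m_1\cdots m_t$. Since $E\langle M_t\rangle=1$,

$$
E\langle\psi(x_t)\rangle=t\Gamma+E\log\langle M_t\rangle\le t\Gamma . \tag{3.2}
$$

Put $\Gamma_*=\max_i\Gamma_i$. The next return is independent of $x_t$, so Lemma 1 bounds its displacement loss by $\frac{16}3t\,\Gamma\Gamma_*$. By (b), (2.2) and (3.2), the trade at time $\tau$ costs at most $\frac\gamma{1-\gamma}\sqrt{2\tau\Gamma}$ on average. Summing over $t=0,\dots,\tau-1$ and dividing by $\tau$ gives the first result.

**Theorem 1.** *For every i.i.d. market and every lag,*

$$
\lambda_0-\lambda_\gamma(\tau)\le\frac83(\tau-1)\Gamma\Gamma_*+\frac\gamma{1-\gamma}\sqrt{\frac{2\Gamma}\tau}.
$$

*In particular, for de-meaned returns and $\gamma\le1/4$,*

$$
\tau=\Big\lceil\frac{\gamma^{2/3}}{2\lambda_0}\Big\rceil\qquad\text{gives}\qquad\lambda_\gamma(\tau)\ge(1-4\gamma^{2/3})\,\lambda_0 .
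$$

For this lag the two terms are at most $\frac43\gamma^{2/3}\lambda_0$ and $\frac83\gamma^{2/3}\lambda_0$. No restriction on $\gamma N$ is needed. The stocks need not be independent or equally distributed, and $\log u_i$ may have infinite variance.

### 3.2. A lag determined by prices

We now allow arbitrary memory. Put

$$
\varepsilon=\big[(1-\kappa)^2/2\big]^{1/3},\qquad\alpha=\kappa-\varepsilon,
$$

and suppose first that $\alpha>0$. Start from $h=b$. After each price move, make the admissible trade which maximizes

$$
V(h)=\alpha\log W+(1-\alpha)\langle\log(h/b)\rangle .
$$

The last average is the logarithm of the geometric mean of the normalized holdings. Its gap from $\log W$ is the relative entropy in the decomposition of Pal and Wong [4]. Initially $V=0$, and $V\le\log W$ always, by Jensen's inequality.

The function $V$ is strictly concave, so the maximizer is unique, and its entries are positive. Writing the fractions as $b_ix_i$, we have $W\,\partial V/\partial h_i=\alpha+(1-\alpha)/x_i$. By (a) and concavity, the investor waits as long as the ratios of these numbers stay in $[\kappa,1/\kappa]$.

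At the maximizer no further exchange can increase $V$. Hence

$$
\kappa\Big(\alpha+\frac{1-\alpha}{x_{\min}}\Big)\le\alpha+\frac{1-\alpha}{x_{\max}} .
$$

Multiplying by $x_{\min}\le1$ gives $x_{\min}/x_{\max}\ge(\kappa-\alpha)/(1-\alpha)$. Equivalently,

$$
x_{\max}-x_{\min}\le R\,x_{\min},\qquad R=(1-\kappa)/\varepsilon .
$$

Let $z=\langle xm\rangle$ for the next return. Then $z\ge x_{\min}$, and (2.2) gives

$$
|z-1|=|\langle x(m-1)\rangle|\le\tfrac12(x_{\max}-x_{\min})\langle|m-1|\rangle\le R\,x_{\min}\sqrt{f/2}.
$$

Since $\psi(z)\le(z-1)^2/(2\min(1,z))$, it follows that $\psi(z)\le R^2f/4=\varepsilon f/2$.

The price move changes $V$ by exactly

$$
\log(b\cdot u)+\alpha(z-1)-\alpha\psi(z)-(1-\alpha)f ,
$$

and the subsequent trade cannot decrease it. Finally, $1-\kappa\le2\gamma$ implies

$$
1-\alpha+\frac\varepsilon2=1-\kappa+\frac{3\varepsilon}2\le\Lambda(\gamma)\equiv3\Big(\frac\gamma2\Big)^{2/3}+2\gamma .
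$$

Summing over time proves the next theorem when $\alpha>0$. If $\alpha\le0$, then $\Lambda\ge1$, and the theorem holds for the static strategy $h=b$ with $Z_T=0$.

**Theorem 2.** *There is a rule depending only on $b$ and $\gamma$ such that, in every market with Kelly portfolio $b$ and for every $T$,*

$$
\log W_T\ge\sum_{t\le T}\log(b\cdot u_t)-\Lambda(\gamma)\sum_{t\le T}f_t+Z_T .
$$

*Here $Z_T$ is a martingale with mean zero and bounded increments.*

For $\alpha>0$ the martingale is $Z_T=\alpha\sum_{t\le T}(z_t-1)$, and $|z_t-1|\le R$. Thus $Z_T/T\to0$ almost surely. For example, with $\gamma=0.01$ at least 89% of the premium survives in every such market.

## 4. Two examples which limit every strategy

Both examples have two stocks, with returns $u=(e^{\xi/2},e^{-\xi/2})$ and $b=(\frac12,\frac12)$. In both, $\lambda_0=\Gamma=E\log\cosh(\xi/2)$. Put

$$
X=\log\frac{h_1}{h_2},\qquad G=\tfrac12\log(h_1h_2),\qquad g(s)=\tfrac12\tanh\frac{s-K}2 .
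$$

We may assume that both holdings are always positive, since keeping one extra share of each stock only increases the capital.

### 4.1. A coin toss

Let $\xi=\pm a$ with equal probabilities, independently in time. We use a standard verification argument. By (1.1), $\rho=\max_{s>0}4g(s)/s$. Define an even function $\Psi$ by $\Psi(0)=0$ and

$$
\Psi'(s)=\min\{\rho s/4,\,-g(-s)\},\qquad s\ge0 .
$$

Then $g(s)\le\Psi'(s)\le-g(-s)$ for all real $s$.

Moreover $\Psi''\le\rho/4$ almost everywhere. Indeed, $-g(-s)$ is concave and positive for $s\ge0$. Where it attains the minimum, its slope is therefore at most $-g(-s)/s\le\rho/4$.

The ratio of the two partial derivatives of $G+\Psi(X)$ with respect to $h_1,h_2$ is

$$
e^{-X}\,\frac{1+2\Psi'(X)}{1-2\Psi'(X)}\in[e^{-K},e^K].
$$

Applying (a) along the segment from $h$ to $h'$, we see that no trade increases $G+\Psi(X)$. A price move leaves $G$ unchanged and increases the mean of $\Psi(X)$ by at most $\rho a^2/8$.

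Both $\Psi(X)$ and $\log W-G$ equal $|X|/2+O(1)$. Hence $G+\Psi(X)-\log W$ is bounded, and

$$
\frac{\lambda_\gamma}{\lambda_0}\le\frac{\rho(\gamma)\,a^2}{8\log\cosh(a/2)}\longrightarrow\rho(\gamma)\qquad(a\to0). \tag{4.1}
$$

For small $\gamma$ the maximum in (1.1) is reached at $\Delta$ of order $K^{1/3}$. There the function equals $1-K/\Delta-\Delta^2/12+O(K^{4/3})$. Optimizing at $\Delta^3=6K$ and using $K=2\gamma+O(\gamma^3)$, we find

$$
1-\rho(\gamma)=(3\gamma/2)^{2/3}+O(\gamma^{4/3}). \tag{4.2}
$$

### 4.2. A market with memory

Let the market have an observable state $\nu=\pm1$, and fix $\Delta>K$. With a small probability $p$, the return is $\xi=-2\nu\Delta$ and the state changes sign. Otherwise $\xi=\nu a$ and the state is unchanged. Choose $a$ by

$$
(1-p)\tanh(a/2)=p\tanh\Delta .
$$

Then $E[\tanh(\xi/2)\mid\nu]=0$, which is the Kelly condition for $b=(\frac12,\frac12)$. Also

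$$
\Gamma=p\log\cosh\Delta+(1-p)\log\cosh(a/2),
$$

and the second term is $O(p^2)$.

Value the portfolio as $P=e^{-\nu K/2}h_1+e^{\nu K/2}h_2$. This is within a bounded factor of $W$, and by (a) no trade increases it. A price move multiplies $P$ by

$$
\cosh(d/2)\,[1+\theta\tanh(d/2)],
$$

where $\theta\in[-1,1]$ is determined before the move. Here $d=-2\nu(\Delta-K)$ if the state changes, and $d=\nu a$ otherwise.

Put $q=\tanh\Delta$ and $\tilde q=\tanh(\Delta-K)$. Using $\log(1+y)\le y$ for the second outcome and maximizing over $\theta$, we get

$$
E\log[1+\theta\tanh(d/2)]\le p\,[\log(1-\theta\nu\tilde q)+\theta\nu q]\le p\,\psi(q/\tilde q).
$$

Consequently

$$
\liminf_{p\to0}\frac{\lambda_0-\lambda_\gamma}\Gamma\ge\frac{\log\cosh\Delta-\log\cosh(\Delta-K)-\psi(q/\tilde q)}{\log\cosh\Delta}.
$$

Take $\Delta^3=2K$. The numerator is $\Delta^4/2-\Delta^4/8+O(\Delta^6)$, so the right side equals

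$$
\tfrac34\Delta^2+O(\Delta^4)=3(\gamma/2)^{2/3}+O(\gamma^{4/3}).
$$

**The leading constant of Theorem 2 is therefore optimal**, even for an investor who knows the law of the market.

## 5. Diversified portfolios

We return to i.i.d. de-meaned returns. We call the stocks *equivalent* if the law of the vector $u$ is invariant under permutations. This includes the model of [6]. By symmetry $b_i=1/N$, and $\lambda_0=\Gamma$.

### 5.1. Keeping a random walk uniform

Brownian motion reflected in an interval has a uniform stationary law, a fact used throughout the small-cost literature; see for example [17]. We impose the same law on an arbitrary random walk by monotone rearrangement.

Let $U$ be uniform on $[-\Delta,\Delta]$, and let $\xi$ be independent of $U$ with $E\xi=0$. The variable $Y=U+\xi$ has a continuous distribution function $F_Y$. Hence

$$
U'=\Delta\,(2F_Y(Y)-1)
$$

is again uniform on $[-\Delta,\Delta]$. Iterating this correction, from a uniform starting point, defines what we call the *uniform walk* with increments $\xi$.

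The correction $Y\to U'$ crosses a level $s$ downwards with probability $(F_U-F_Y)_+(s)$, and upwards with probability $(F_Y-F_U)_+(s)$. Define

$$
k(y)=E(y-\xi)_+-y_+ .
$$

This function is nonnegative and tends to zero at $\pm\infty$. Since $F_U(s)=[(s+\Delta)_+-(s-\Delta)_+]/2\Delta$, we have

$$
F_U(s)-F_Y(s)=\frac{k(s-\Delta)-k(s+\Delta)}{2\Delta}. \tag{5.1}
$$

For smooth convex $\varphi$, Taylor's formula gives

$$
E\varphi(\xi)-\varphi(0)=\int k(y)\varphi''(y)\,dy . \tag{5.2}
$$

In particular $\int k=E\xi^2/2$. Integrating the absolute value of (5.1), we obtain

$$
E|U'-Y|\le\frac{E\xi^2}{2\Delta}. \tag{5.3}
$$

The right side is the rate at which reflected Brownian motion of the same variance must be corrected. Thus no walk needs more.

### 5.2. Two stocks

Take $\xi=\log(u_1/u_2)$ and $\Delta>K$. Trade so that $X=\log(h_1/h_2)$ follows the uniform walk. Price moves have zero mean effect on $G$, and $\log W\ge G$. It is therefore enough to compute what $G$ gains in the trades.

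Selling an amount $dA$ of stock 1 and buying $\kappa\,dA$ of stock 2 gives

$$
dG=\tfrac12\Big(\frac\kappa{h_2}-\frac1{h_1}\Big)dA,\qquad|dX|=\Big(\frac1{h_1}+\frac\kappa{h_2}\Big)dA .
$$

So lowering $X$ through the level $s$ yields $dG=g(s)|dX|$. By symmetry, raising it yields $g(-s)|dX|$.

Write $k_\pm=k(s\pm\Delta)$. By (5.1), the mean gain per step is

$$
J=\frac1{2\Delta}\int\big[(k_--k_+)_+\,g(s)+(k_+-k_-)_+\,g(-s)\big]ds .
$$

Since $g(s)+g(-s)\le0$, the integrand is at least $k_-g(s)+k_+g(-s)$. Shifting the variable in each term,

$$
J\ge\frac1{2\Delta}\int k(y)\,[g(\Delta+y)+g(\Delta-y)]\,dy .
$$

If $E\xi^2=\infty$, one first integrates over a bounded interval. The boundary terms created by the shifts vanish in the limit, because $g$ is bounded and $k\to0$.

Put $\delta=\Delta-K$ and $\varphi(y)=\log\cosh(y/2)$. Since $(\cosh\delta-1)(\cosh y-1)\ge0$,

$$
g(\Delta+y)+g(\Delta-y)=\frac{\sinh\delta}{\cosh\delta+\cosh y}\ge\frac{2\tanh(\delta/2)}{1+\cosh y}=4\tanh\frac\delta2\;\varphi''(y).
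$$

By (5.2), $\int k\varphi''=E\varphi(\xi)=\lambda_0$. Hence $J\ge\frac2\Delta\tanh\frac{\Delta-K}2\,\lambda_0$. Choosing the best $\Delta$ proves

$$
\lambda_\gamma\ge\rho(\gamma)\lambda_0\qquad(N=2,\quad 0<\gamma<1). \tag{5.4}
$$

### 5.3. Three or more stocks

Let $\gamma\le1/2$ and $0<\Delta\le1$. All constants in $O(\cdot)$ below are absolute. Define

$$
v=E(m_1-1)^2,\qquad\eta=\frac v{N\Gamma}.
$$

These are finite because $m_i\le N$.

**The strategy.** Call the return of stock $i$ *small* if $|\log m_i|\le2\Delta$, and *large* otherwise. Put $\zeta_i=\log m_i$ for a small return and $\zeta_i=0$ for a large one.

For each pair $i<j$, the variable $\zeta_i-\zeta_j$ is symmetric. Let $X_{ij}$ be the uniform walk with these increments, so that one step reads

$$
X_{ij}'=X_{ij}+\zeta_i-\zeta_j-L_{ij},
$$

where $L_{ij}$ is the correction. Extend $X$ and $L$ antisymmetrically and put

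$$
y_i=\frac1N\sum_jX_{ij},\qquad L_i=\frac1N\sum_jL_{ij},\qquad x=\frac{e^y}{\langle e^y\rangle}.
$$

After each trade the investor holds the fractions $x_i/N$. By construction,

$$
|y_i|\le\Delta,\qquad\langle y\rangle=\langle L\rangle=0,\qquad y'=y+\zeta-\langle\zeta\rangle-L .
$$

**Displacement loss.** Since $\langle m\rangle=1$, symmetry gives $\mathrm{Cov}(m_i,m_j)=-v/(N-1)$ for $i\ne j$. For fixed $x$ it follows that

$$
E(\langle xm\rangle-1)^2=\frac v{N-1}\langle(x-1)^2\rangle .
$$

Also $\langle xm\rangle\in[e^{-2\Delta},e^{2\Delta}]$, so $\psi(\langle xm\rangle)\le\frac12(1+O(\Delta))(\langle xm\rangle-1)^2$. Next, $\langle e^y\rangle\ge1$ and the exponential is $e^\Delta$-Lipschitz on $[-\Delta,\Delta]$. Hence $\langle(x-1)^2\rangle\le e^{2\Delta}\langle y^2\rangle$.

Antisymmetry and Cauchy–Schwarz give

$$
\langle y^2\rangle=\frac1{2N^2}\sum_{i,j}(y_i-y_j)X_{ij}\le\frac12\sqrt{2\langle y^2\rangle}\,\Big(\frac1{N^2}\sum_{i,j}X_{ij}^2\Big)^{1/2}.
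$$

Each $X_{ij}$ with $i\ne j$ has second moment $\Delta^2/3$, so $E\langle y^2\rangle\le(N-1)\Delta^2/(6N)$. No independence between the walks is needed. Combining these estimates,

$$
E\psi(\langle xm\rangle)\le(1+O(\Delta))\,\frac{\eta\Delta^2}{12}\,\Gamma . \tag{5.5}
$$

**Traded volume.** Before the trade the fractions are proportional to $e^ym$. After it they are proportional to $e^{y+\zeta-L}$. We compare both with the fractions proportional to $e^{y+\zeta}$.

The first $\ell^1$ distance is at most

$$
\frac{2\langle e^y|m-e^\zeta|\rangle}{\langle e^ym\rangle}\le2e^{2\Delta}\langle|m-1|\mathbf 1_{\rm large}\rangle\le\frac{2+O(\Delta)}\Delta\,\langle\psi(m)\mathbf 1_{\rm large}\rangle .
$$

For the last step, $\psi(z)/|z-1|$ increases as $z$ moves away from $1$ on either side. At $z=e^{\pm2\Delta}$ it is at least $\Delta/(1+O(\Delta))$.

For the second distance, follow the fractions $\pi(s)\propto e^{y+\zeta-sL}$ for $0\le s\le1$. The exponents stay in $[-3\Delta,3\Delta]$, so $N\pi_i(s)=1+O(\Delta)$. Since $\langle L\rangle=0$, the $\ell^1$ speed along this path is

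$$
\sum_i\pi_i|L_i-\pi\cdot L|\le(1+O(\Delta))\langle|L|\rangle .
$$

By (5.3),

$$
E\langle|L|\rangle\le\frac1{N^2}\sum_{i,j}\frac{E(\zeta_i-\zeta_j)^2}{2\Delta}\le\frac{E\langle\zeta^2\rangle}\Delta\le\frac{2+O(\Delta)}\Delta\,E\langle\psi(m)\mathbf 1_{\rm small}\rangle .
$$

The small and large contributions add up to a mean distance of at most $(2+O(\Delta))\Gamma/\Delta$. Together with (b) and (5.5), this yields

$$
\frac{\lambda_0-\lambda_\gamma}{\lambda_0}\le(1+O(\Delta))\Big(\frac{\eta\Delta^2}{12}+\frac{2\gamma}{(1-\gamma)\Delta}\Big). \tag{5.6}
$$

**A bound on $\eta$.** We claim that $\eta\le8/9$ for $N\ge3$. Put $d_i=(m_i-1)/N$, so that $\eta=E\sum_id_i^2/Ef$. It suffices to prove $\sum_id_i^2\le\frac89f$ for every outcome with $m\not\equiv1$.

The numbers $w_i=(1+2m_i)/(3N)$ sum to one, and (2.3) reads $d_i^2\le2w_i\psi(m_i)/N$. Split $f=f_++f_-$ according to whether $d_i>0$ or $d_i\le0$. Put

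$$
S=\sum_{d_i>0}d_i=\sum_{d_i\le0}|d_i|,\qquad\omega=\sum_{d_i>0}w_i .
$$

Cauchy–Schwarz gives $S^2\le2\omega f_+$ and $S^2\le2(1-\omega)f_-$. Therefore

$$
\tfrac89f_++\tfrac29f_-\ge S^2\Big(\frac4{9\omega}+\frac1{9(1-\omega)}\Big)\ge S^2\ge\sum_{d_i>0}d_i^2 .
$$

When $d_i\le0$ we have $w_i\le1/N\le1/3$, so $\sum_{d_i\le0}d_i^2\le\frac23f_-$. Adding the last two inequalities proves the claim.

**Conclusion.** Choose $\Delta=\min\{1,(12\gamma/\eta)^{1/3}\}$ in (5.6). If $\Delta=1$, then $\eta\le12\gamma$ and the bound is $O(\gamma)$. Otherwise its leading part is $3\gamma/\Delta$, and the remainder is $O(\gamma)$. In both cases,

$$
\frac{\lambda_0-\lambda_\gamma}{\lambda_0}\le\eta^{1/3}\Big(\frac{3\gamma}2\Big)^{2/3}+C\gamma \tag{5.7}
$$

with an absolute constant $C$.

Since $\eta\le8/9$, (4.2) shows that the right side is below $1-\rho(\gamma)$ for all $\gamma$ up to an absolute constant. With (5.4) and (4.1), this proves our main result.

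**Theorem 3.** *There is an absolute constant $\gamma_0>0$ such that, for $0<\gamma\le\gamma_0$, every i.i.d. market of de-meaned equivalent stocks satisfies*

$$
\lambda_\gamma\ge\rho(\gamma)\,\lambda_0,\qquad\rho(\gamma)=\max_{\Delta>0}\frac2\Delta\tanh\frac{\Delta-K}2 .
$$

*The factor $\rho(\gamma)$ cannot be replaced by any larger number. For $N=2$ both statements hold for all $\gamma\in(0,1)$.*

Formula (5.7) also retains the benefit of diversification. For $N$ independent lognormal stocks, $\eta\to2/N$ as the one-step variance tends to zero. The leading fractional loss in (5.7) is then $(9/2)^{1/3}\gamma^{2/3}N^{-1/3}$, with a coefficient of about $1.65$. The large-$N$ expansion of [6] gives the coefficient $3\pi^{-1/3}\simeq2.05$.

## 6. Final Remarks

The $\gamma^{2/3}$ law holds uniformly over return distributions and numbers of securities, once the loss is measured as a fraction of the rebalancing premium. Its worst-case coefficient is $(3/2)^{2/3}\simeq1.31$ for equivalent stocks without memory. It is $3/2^{2/3}\simeq1.89$ when memory is allowed. The gap comes from Section 5.1: independence in time lets the investor prescribe the distribution of her deviation from the target.

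Some points remain open. We have not computed $\gamma_0$, and we do not claim Theorem 3 for large costs when $N\ge3$. For general i.i.d. markets of non-equivalent stocks, our results only place the sharp coefficient between $1.31$ and $1.89$. The coefficient $4$ of Theorem 1 has not been optimized. For comparison, the best fixed lag for two Brownian stocks has coefficient $(27/\pi)^{1/3}\simeq2.05$ [9].
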